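\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Liouville theorems for $k$-Hessian equations\\ with periodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\leq k\leq n$, and let $\mu\not\equiv0$ be a nonnegative periodic Radon measure. We prove that every convex solution of
\[
\sigma_k(D^2u)=\mu\qquad\text{in }\R^n
\]
is the sum of a quadratic polynomial and a periodic function. No growth condition is imposed on $u$, and $\mu$ may be singular or vanish on open sets. This extends the Caffarelli--Li theorem, and its version for measures, from the Monge--Amp\`ere equation to all $k$-Hessian equations. For continuous $k$-admissible solutions, convex or not, we prove that this decomposition holds if and only if $u$ lies above a quadratic polynomial whose Hessian is in the G{\aa}rding cone $\Gamma_k$. In both classes, the correctors of periodic homogenization therefore account for all entire solutions.
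\end{abstract}

\section{Introduction}

This paper concerns entire solutions of the $k$-Hessian equation with a periodic right-hand side. Let $2\leq k\leq n$. For a symmetric $n\times n$ matrix $M$ with eigenvalues $\lambda_1(M)\geq\cdots\geq\lambda_n(M)$, let $\sigma_j(M)$ be their $j$-th elementary symmetric function, and put
\[
\Gamma_k:=\{M:\sigma_1(M)>0,\ldots,\sigma_k(M)>0\},\qquad q_M(x):=\tfrac12x\cdot Mx.
\]
We call a function \emph{admissible} if it is continuous and the Hessians of its mollifications lie in $\overline\Gamma_k$. Convex functions are admissible. Trudinger and Wang \cite{TW1} associated with each admissible $u$ a nonnegative Radon measure $\sigma_k[u]$. It equals $\sigma_k(D^2u)\,dx$ when $u\in C^2$, and it is the Monge--Amp\`ere measure when $k=n$.

Let $\mu\not\equiv0$ be a nonnegative $\Z^n$-periodic Radon measure with mean $\overline\mu:=\mu([0,1)^n)$. We consider admissible solutions of
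\begin{equation}\label{eq:main}
\sigma_k[u]=\mu\qquad\text{in }\R^n.
\end{equation}
We say that such a solution is a \emph{periodic solution} if
\begin{equation}\label{eq:periodic}
u(x)=q_A(x)+p\cdot x+v(x),\qquad A\in\Gamma_k,\quad\sigma_k(A)=\overline\mu,
\end{equation}
with $p\in\R^n$ and $v$ periodic with respect to $\Z^n$. The functions $v$ are the correctors of periodic homogenization. Jin, Li, Tran, and Tu \cite{JLTT3} constructed them for every $A\in\Gamma_k$ when $\mu$ has a positive $C^{2,\gamma}$ density, and used them to obtain optimal convergence rates. We ask when an entire solution has to be of the form \eqref{eq:periodic}.

For $k=n$ the answer is known. If $\mu=dx$, every solution is quadratic by the theorem of J\"orgens, Calabi, and Pogorelov. Caffarelli and Li \cite{CL} proved \eqref{eq:periodic} for positive H\"older densities, Li and Lu \cite{LiLu} for densities between two positive constants, and Jin, Li, Tran, and Tu \cite{JLTT1} for all periodic measures. None of these results assumes a growth condition. Hu and Tu \cite{HT} obtained an analogue for the complex Monge--Amp\`ere equation under two-sided quadratic growth.

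For $k<n$, most of the earlier work concerns $\mu=dx$. Convex solutions are quadratic by Chang and Yuan \cite{CY} for $k=2$ and by Zhou and Zhu \cite{ZZ} for $k\geq3$. Shankar and Yuan \cite{SY} treated semiconvex solutions for $k=2$. Solutions with $u\geq c|x|^2-C$, $c>0$, are quadratic by Hu and Jiao \cite{HJ}, who removed the additional assumptions of \cite{BCGJ,LRW,WB,BW}. Some hypothesis is needed, since Warren \cite{Warren} found nonpolynomial admissible solutions for $n\geq2k-1$. With periodic data, Li and Liang \cite{LiLiang} studied solutions of quadratic growth for regular positive densities. To our knowledge, convex solutions have not been classified for $2\leq k<n$ even when $\mu$ has a smooth positive periodic density.

\medskip

We prove two Liouville theorems, both for arbitrary $\mu$.

\begin{Theorem}\label{thm:convex}
Every convex solution of \eqref{eq:main} is a periodic solution. More generally, an admissible solution of \eqref{eq:main} that differs from a convex function by a bounded function has the form \eqref{eq:periodic} with $A\geq0$.
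\end{Theorem}

\begin{Theorem}\label{thm:lower}
An admissible solution $u$ of \eqref{eq:main} is a periodic solution if and only if $u\geq Q_0$ in $\R^n$ for some quadratic polynomial $Q_0$ with $D^2Q_0\in\Gamma_k$.
\end{Theorem}

To complete the classification, we describe the periodic solutions. For a nonnegative measure $\nu$, define the Wolff potential and its supremum by
\[
\mathcal W_\nu(x,r):=\int_0^r\left(\frac{\nu(B_t(x))}{t^{n-2k}}\right)^{1/k}\frac{dt}{t},\qquad\omega_\nu(r):=\sup_{x\in\R^n}\mathcal W_\nu(x,r).
\]

\begin{Theorem}\label{thm:cell}
Equation \eqref{eq:main} has an admissible solution if and only if
\begin{equation}\label{eq:W}
\lim_{r\to0}\omega_\mu(r)=0.
\end{equation}
In that case, for each $A\in\Gamma_k$ with $\sigma_k(A)=\overline\mu$, there is a periodic function $v$, unique up to an additive constant, such that $q_A+v$ is an admissible solution.
\end{Theorem}

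\begin{Remark}
Condition \eqref{eq:W} is automatic for $k>n/2$. Bounded perturbations of convex functions are natural in Theorem~\ref{thm:convex}, because for $k<n$ a periodic solution with $A>0$ need not be convex. An example is $\frac12|x|^2+v(x_1)$, where $v$ is smooth and periodic and $\min(1+v'')$ is negative and close to zero.
\end{Remark}

\begin{Remark}
For $k=n$, Theorem~\ref{thm:convex} is the main result of \cite{JLTT1}, and for $\mu=dx$ it gives that of \cite{ZZ}. Neither is used in our proof. For $\mu=dx$, Theorem~\ref{thm:lower} extends the Liouville theorem of \cite{HJ} to indefinite lower bounds, and this makes the condition necessary as well as sufficient.
\end{Remark}

As in \cite{CL}, the proofs are organized around the second differences
\[
\Delta_z^2u(x):=u(x+z)+u(x-z)-2u(x),\qquad z\in\Z^n.
\]
For $k=n$, these are estimated in \cite{CL,LiLu,JLTT1} through affine invariance, Pogorelov's estimate, and Harnack inequalities for the linearized equation. For $k<n$, normalizing a section changes the operator, and the new operators may degenerate; see \cite{ZZ}. We work instead with $u-s\Delta_z^2u$, which is a supersolution of the nonlinear equation for every $s>0$. We show that such a function cannot drop by much on a set of small $\mu$-measure, uniformly over the eccentric ellipsoids that arise from sections. Periodicity controls the $\mu$-average of $\Delta_z^2u$. The two facts give an inequality between concentric sections, in the spirit of the growth dichotomy of \cite{JLTT1}, which can be iterated from infinity. For Theorem~\ref{thm:lower} we must also bound $u$ from above. Here we use the distance barrier of Hu and Jiao \cite{HJ}, and transfer it to singular measures by comparing Hessian masses.

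Section~\ref{sec:prelim} collects the tools from potential theory and constructs the correctors. Section~\ref{sec:second} contains the main estimate for second differences. In Section~\ref{sec:rigidity} we classify solutions with bounded second differences and prove Theorem~\ref{thm:cell}. Theorems~\ref{thm:convex} and~\ref{thm:lower} are proved in Sections~\ref{sec:convex} and~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

After multiplying $u$ by a constant, we assume $\overline\mu=1$. The letters $c,C$ stand for positive constants that may depend on $n,k,\mu$ and on the entire solution under study. They do not depend on the scales $h,R$ or on the lattice vector $z$. We write $|M|$ for the operator norm and $M:N=\tr(MN)$. We fix a nonnegative radial mollifier $\eta\in C_c^\infty(B_1)$ and put $\eta_\delta=\delta^{-n}\eta(\cdot/\delta)$.

\subsection{Hessian measures}

Let $T(M):=D\sigma_k(M)$ be the Newton tensor. The cone $\Gamma_k$ is open and convex, and it is preserved by adding positive semidefinite matrices. On $\Gamma_k$, the function $\sigma_k^{1/k}$ is concave and $T$ is positive definite; see \cite{CNS}. For $M,N\in\overline\Gamma_k$, G{\aa}rding's inequality shows that all mixed terms in the expansion of $\sigma_k(M+N)$ are nonnegative. Together with $\sigma_2(M)\geq0$, this gives
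\begin{equation}\label{eq:garding}
\sigma_k(M+N)\geq\sigma_k(M)+T(M):N+\sigma_k(N),\qquad|M|\leq\tr M.
\end{equation}

For $H\geq0$ with $\sigma_k(H)>0$, put $\widehat H:=H+\lambda_k(H)I$. There are $c,\kappa>0$, depending only on $n,k$, such that
\begin{equation}\label{eq:hat}
T(\widehat H)\geq T(H)\geq c\,\sigma_k(H)\widehat H^{-1},\qquad H-\kappa\lambda_k(H)I\in\Gamma_k.
\end{equation}
Indeed, the eigenvalue of $T(H)$ in the $i$-th eigendirection of $H$ is at least $\lambda_1\cdots\lambda_k/\max\{\lambda_i,\lambda_k\}$, and $\lambda_1\cdots\lambda_k$ is comparable to $\sigma_k(H)$. Moreover, $H\geq\lambda_k\Pi$ for an orthogonal projection $\Pi$ of rank $k$, and $\Pi\in\Gamma_k$.

Admissible functions are subharmonic and form a convex cone. We use the following results of \cite{TW1}, where $\Omega$ is a bounded open set and $v,w\in C(\overline\Omega)$ are admissible in $\Omega$.
\begin{enumerate}[label=(H\arabic*)]
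\item The Hessian measure is weakly continuous under locally uniform convergence. In particular, \eqref{eq:garding} gives $\sigma_k[v+w]\geq\sigma_k[v]+\sigma_k[w]$.
\item If $U=\{v<w\}\Subset\Omega$, then $\sigma_k[w](U)\leq\sigma_k[v](U)$.
\item (Comparison.) If $\sigma_k[v]\leq\sigma_k[w]$ in $\Omega$ and $v\geq w$ on $\partial\Omega$, then $v\geq w$ in $\Omega$.
\end{enumerate}
We also need the potential estimate of Labutin \cite{Lab}; see also \cite{TW3} and \cite[Section~7]{PV}. If $v\leq0$ is admissible in $B_{4r}(x)$ and $\nu=\sigma_k[v]$, then
\begin{equation}\label{eq:wolff}
c\,\mathcal W_\nu(x,r/8)\leq-v(x)\leq C\inf_{B_r(x)}(-v)+C\,\mathcal W_\nu(x,2r),
\end{equation}
with constants depending only on $n,k$. The next lemma is a standard consequence.

\begin{Lemma}\label{lem:osc}
There are $\alpha\in(0,1)$ and $C$, depending only on $n,k$, such that every bounded admissible $v$ with $\sigma_k[v]\leq\nu$ in a ball $B_\rho$ satisfies, on the concentric balls,
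\[
\osc_{B_r}v\leq C(r/\rho)^\alpha\osc_{B_\rho}v+C\omega_\nu(\rho),\qquad0<r\leq\rho.
\]
\end{Lemma}

\begin{proof}
Let $9r\leq\rho$ and $M=\sup_{B_{9r}}v$. Apply \eqref{eq:wolff} to $v-M$, with radius $2r$, at each point of $B_r$. This gives $M-\inf_{B_r}v\leq C(M-\sup_{B_r}v)+C\omega_\nu(\rho)$. Hence $\osc_{B_r}v\leq(1-C^{-1})\osc_{B_{9r}}v+\omega_\nu(\rho)$, and we iterate.
\end{proof}

If $u$ solves \eqref{eq:main}, apply the first inequality in \eqref{eq:wolff} to $u-\sup_{B_{4r}(x)}u$ for $x\in[0,1]^n$. Continuity of $u$ and periodicity of $\mu$ give \eqref{eq:W}. We may therefore assume \eqref{eq:W} from now on. Since $\mu(B_t(x))\leq C(1+t)^n$, we then have
\begin{equation}\label{eq:large}
\omega_\mu(r)\leq Cr^2\qquad\text{for }r\geq1.
\end{equation}

\begin{Lemma}\label{lem:mollify}
Let $u$ solve \eqref{eq:main}, and let $a(x):=(\Delta u)(B_6(x))$ be the mass of the measure $\Delta u$ in $B_6(x)$. Then
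\[
|u-u*\eta|+|D^2(u*\eta)|\leq C(1+a)\qquad\text{in }\R^n.
\]
\end{Lemma}

\begin{proof}
Fix $x$ and write $a=a(x)$. By \eqref{eq:garding}, $|D^2(u*\eta_\delta)|\leq(\Delta u)*\eta_\delta$. For $\delta=1$, this bounds the second term. Using the Poincar\'e inequality and letting $\delta\to0$, we also find an affine function $\ell$ with $\int_{B_5(x)}|u-\ell|\leq Ca$. It follows that $|u*\eta-\ell|(x)\leq Ca$ and $\sup_{B_1(x)}(u-\ell)\geq-Ca$. By subharmonicity, $u-\ell\leq Ca$ in $B_4(x)$. Now \eqref{eq:wolff} with $r=1$ gives $|u-\ell|(x)\leq C(1+a)$.
\end{proof}

\subsection{Correctors and the Dirichlet problem}

For a measure $0\leq\nu\leq\mu$ and $0<\delta<1$, put $\nu_\delta:=(1-\delta)\nu*\eta_\delta+\delta$. These are smooth positive densities with $\nu_\delta\leq\mu_\delta$, and $\mu_\delta$ is periodic with mean one. The mass of $\mu*\eta_\delta$ in $B_t(x)$ is at most $\mu(B_{2t}(x))$ if $t\geq\delta$, and at most $C(t/\delta)^n\mu(B_{2\delta}(x))$ if $t\leq\delta$. Therefore
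\begin{equation}\label{eq:wolff-delta}
\omega_{\mu_\delta}(r)\leq C\omega_\mu(4r)+Cr^2\qquad\text{for }r\geq\delta.
\end{equation}
By \eqref{eq:W} and Lemma~\ref{lem:osc}, a locally bounded sequence of admissible functions with $\sigma_k[v_j]\leq C\mu_{\delta_j}$ and $\delta_j\to0$ has a locally uniformly convergent subsequence.

\begin{Lemma}\label{lem:corrector}
For every $A\in\Gamma_k$ there is a periodic function $v_A$ such that $q_A+v_A$ is admissible and
\[
\sigma_k[q_A+v_A]=\sigma_k(A)\mu,\qquad\|v_A\|_{L^\infty}\leq C|A|,
\]
where $C$ is independent of $A$. Consequently, let $\Omega$ be bounded and open, let $w\in C(\overline\Omega)$ be admissible, and let $P$ be a quadratic polynomial with $D^2P=A$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\sigma_k[w]\leq\mu$, $\sigma_k(A)\geq1$, and $P\leq w$ on $\partial\Omega$, then $P\leq w+C|A|$ in $\Omega$.
\item If $\sigma_k[w]\geq\mu$, $\sigma_k(A)\leq1$, and $w\leq P$ on $\partial\Omega$, then $w\leq P+C|A|$ in $\Omega$.
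\end{enumerate}
\end{Lemma}

\begin{proof}
By homogeneity, assume $|A|=1$. Since $\mu_\delta$ is smooth, positive, and has mean one, \cite[Theorem~3.1]{JLTT3} provides a smooth periodic $v_{A,\delta}$ with
\[
A+D^2v_{A,\delta}\in\Gamma_k,\qquad\sigma_k(A+D^2v_{A,\delta})=\sigma_k(A)\mu_\delta.
\]
Normalize it by $\max v_{A,\delta}=0$. For $x\in[0,1]^n$, apply \eqref{eq:wolff} with $r=2\sqrt n$ to $q_A+v_{A,\delta}-C$. The ball $B_r(x)$ contains a zero of $v_{A,\delta}$, so \eqref{eq:wolff-delta} gives $-v_{A,\delta}(x)\leq C$. A subsequence converges uniformly, and its limit is the required $v_A$ by (H1). For (i) and (ii), compare $w$ with $P+v_A\mp\|v_A\|_{L^\infty}$.
\end{proof}

By \cite{CNS}, the Dirichlet problem on an ellipsoid with smooth boundary data and a smooth positive density has a smooth solution with Hessian in $\Gamma_k$. This extends to measures as follows.

\begin{Lemma}\label{lem:dirichlet}
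Let $E$ be an open ellipsoid, $\varphi\in C(\partial E)$, and $0\leq\nu\leq\mu$. There is a unique admissible $w\in C(\overline E)$ with $\sigma_k[w]=\nu$ in $E$ and $w=\varphi$ on $\partial E$. As $\delta\to0$, it is the locally uniform limit of smooth admissible solutions of $\sigma_k(D^2w_\delta)=\nu_\delta$.
\end{Lemma}

\begin{proof}
Choose smooth $\varphi_\delta\to\varphi$ uniformly, and let $w_\delta$ have density $\nu_\delta$ and boundary values $\varphi_\delta$. Put $p_\delta=q_I+v_{I,\delta}$, so that $\sigma_k(D^2p_\delta)\geq\nu_\delta$. The function $w_\delta$ lies below the harmonic extension of $\varphi_\delta$. By comparison, it lies above the sum of $p_\delta$ and the convex envelope of $(\varphi_\delta-p_\delta)|_{\partial E}$.

Every sequence $\delta\to0$ has a subsequence along which $p_\delta$ converges uniformly. Since $E$ is strictly convex, both barriers then converge uniformly to continuous functions with boundary values $\varphi$. A further subsequence of $w_\delta$ converges locally uniformly to a solution. The solution is unique by (H3), so the whole family converges.
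\end{proof}

\subsection{A minimum principle}

The next statement takes the place of the linearized equation. By periodicity of $\mu$, it applies to $\psi=\Delta_z^2u$ for every $z\in\Z^n$.

\begin{Proposition}\label{prop:min}
Let $u,u_1,u_2$ solve \eqref{eq:main}, and put $\psi=u_1+u_2-2u$. Let $G$ be bounded and open, and let $\phi,P\in C(\overline G)$ be admissible, with $\sigma_k[\phi]=\mu$ in $G$. Then, for every $s>0$, the function $u-s\psi-\phi-P$ attains its minimum over $\overline G$ on $\partial G$.
\end{Proposition}

\begin{proof}
On a ball compactly contained in $G$, Lemma~\ref{lem:dirichlet} approximates $u_1$, $u_2$, and $\phi$ by smooth solutions with the same density $\mu_\delta$. Concavity and homogeneity of $\sigma_k^{1/k}$, followed by (H1), give
\[
\sigma_k[su_1+su_2+\phi+P]\geq(1+2s)^k\mu=\sigma_k[(1+2s)u]\qquad\text{in }G.
\]
The assertion follows from (H3).
\end{proof}

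\section{Estimates for second differences}\label{sec:second}

We first show that a small portion of $\mu$ has a small potential, even in a very eccentric ellipsoid. The proof compares the potential with the solution of an auxiliary Monge--Amp\`ere equation and iterates (H2) over sublevel sets. Both devices are familiar from $L^\infty$ estimates for complex equations \cite{Kol,GPT}.

\begin{Proposition}\label{prop:small}
Given $\gamma\in(0,\frac12]$, $\Lambda\geq1$, and $\varepsilon\in(0,1)$, there are $\delta,h_0>0$ with the following property. Let $h\geq h_0$, and let $A>0$ satisfy
\begin{equation}\label{eq:A}
T(A)\geq\Lambda^{-1}A^{-1},\qquad|A|\leq\Lambda h^{1-\gamma}.
\end{equation}
Let $E$ be a translate of $\{q_A<h\}$, and let $G\subset E$ be open with $\mu(G)\leq\delta|E|$. Then there is an admissible $\phi\in C(\overline E)$ such that
\[
\sigma_k[\phi]=\mu\quad\text{in }G,\qquad-\varepsilon h\leq\phi\leq0\quad\text{in }\overline E.
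\]
\end{Proposition}

\begin{proof}
Take the center of $E$ as the origin. Constants in this proof may depend on $\gamma$ and $\Lambda$. Condition \eqref{eq:A} implies $k\sigma_k(A)=T(A):A\geq c$ and $|A^{-1}|\leq C|A|^{k-1}$. In particular, $|E|\leq Ch^{kn/2}$. Also $E+B_\rho\subset2E$ with $\rho=ch^{\gamma/2}$.

Let $\nu$ be the restriction of $\mu$ to $G$, and solve
\[
\sigma_k[\phi]=\nu\quad\text{in }2E,\qquad\phi=0\quad\text{on }\partial(2E).
\]
Lemma~\ref{lem:corrector}(i), with $P=C(q_A-4h)$, gives $-Ch\leq\phi\leq0$.

To construct a comparison function, put $f:=\nu*\eta+h^{-1}$. Then $f\leq C$ and $\int_{2E}f\leq C(\delta+h^{-1})|E|$. Let $W$ be the smooth convex solution of $\det D^2W=f^n\det A$ in $2E$ with zero boundary values. Alexandrov's estimate and the arithmetic--geometric mean inequality give
\[
\|W\|_{L^\infty}^n\leq C|E|\det A\int_{2E}f^n\leq C(\delta+h^{-1})h^n,\qquad A^{-1}:D^2W\geq nf.
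\]
Set $\theta=\varepsilon/6$ and $V:=\theta(q_A-4h)+\Lambda\theta^{1-k}W$. For small $\delta$ and large $h$, \eqref{eq:garding} and \eqref{eq:A} yield
\[
-5\theta h\leq V\leq0,\qquad\sigma_k(D^2V)\geq\Lambda\,T(A):D^2W\geq2f.
\]
By Lemma~\ref{lem:osc}, \eqref{eq:large}, and the convexity of $V$,
\begin{equation}\label{eq:tau}
\osc_{B_1(x)}(\phi-V)\leq C\rho^{-\alpha}h+C\rho^2\leq\tau:=Ch^{1-\alpha\gamma/2}\qquad\text{for }x\in E.
\end{equation}

For $t>0$, let $U_t:=\{\phi<V-t\}\Subset2E$ and $m(t):=\int_{U_t}f$. If $t>\tau$ and $x\in U_t\cap E$, then $B_1(x)\subset U_{t-\tau}$ by \eqref{eq:tau}. Since $\nu$ is concentrated on $E$, (H2) and Fubini's theorem give
\begin{equation}\label{eq:halving}
2m(t)\leq\nu(U_t)\leq\int_{U_{t-\tau}}\nu*\eta\leq m(t-\tau).
\end{equation}
Thus $m(N\tau)\leq C2^{-N}|E|$ for integers $N\geq1$.

Suppose that $U_{(N+1)\tau}$ is nonempty. By the first inequality in \eqref{eq:halving}, it has positive $\nu$-measure, so it meets $E$. Then $U_{N\tau}$ contains a unit ball, and $m(N\tau)\geq|B_1|/h$. This forces $N\leq C\log h$. We conclude that $\phi\geq V-C\tau\log h\geq-\varepsilon h$ for large $h$.
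\end{proof}

We now state the main estimate, in a form that covers both Liouville theorems.

\begin{Proposition}\label{prop:second}
Let $u$ solve \eqref{eq:main}, let $Q$ be an admissible polynomial of degree at most two, and let $g\geq0$ be continuous, with
\[
|u-Q-g|\leq C_0,\qquad|u|\leq C_0(1+g).
\]
For each large $h$, let a matrix $H_h\geq0$ with $\sigma_k(H_h)\geq c_0>0$ be given, and put
\[
S_h:=\{g<h\},\qquad A_h:=\widehat{H_h},\qquad E_h:=\{q_{A_h}<h\}.
\]
Assume that, for some $\gamma\in(0,\frac12]$ and all large $h$,
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S_h\subset\{q_{H_h}<h\}$;
\item $A_{Lh}\leq C_0L^{1-\gamma}A_h$ for all $L\geq1$;
\item $S_h+c_0E_h\subset S_{C_0h}$;
\item for all $x\in S_h$ and $z\in\Z^n\cap c_0E_h$,
\[
\int_{x+c_0E_h}(\Delta_z^2u)_+\,d\mu\leq C_0(1+z\cdot A_hz)|E_h|.
\]
\end{enumerate}
Then there are $c,C>0$ such that, for all large $h$,
\begin{equation}\label{eq:second}
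\sup_{S_h}\Delta_z^2u\leq C(1+z\cdot A_hz)\qquad\forall\,z\in\Z^n\cap cE_h.
\end{equation}
\end{Proposition}

\begin{proof}
By (b), we can choose $c$ so that $cE_h\subset c_0E_{h'}$ for all $h'\geq h$. Fix $z\in\Z^n$. It is then enough to work with large heights $h$ such that $z\in c_0E_h$. Put
\[
\psi:=\Delta_z^2u,\qquad m(h):=\sup_{S_h}\psi_+.
\]
This supremum is finite by (c).

\smallskip
\noindent\textbf{Step 1. Sublinear growth.}
Condition (b) gives $|A_h|\leq Ch^{1-\gamma}$. By (c), we therefore have $|u|\leq Ch$ on the ball of radius $ch^{\gamma/2}$ about any point of $S_h$. Lemma~\ref{lem:osc} and \eqref{eq:large} show that, as $h\to\infty$,
\begin{equation}\label{eq:sublinear}
m(h)\leq C_zh^{1-\gamma'},\qquad\gamma':=\alpha\gamma/2,
\end{equation}
where $C_z$ may depend on $z$. Define $\theta\in(0,\frac14)$ by $12\theta^{\gamma'}=\frac12$.

\smallskip
\noindent\textbf{Step 2. An inequality between two heights.}
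We claim that, for $h$ above a threshold independent of $z$,
\begin{equation}\label{eq:recursion}
m(\theta h)\leq12\theta\,m(h)+C(1+z\cdot A_hz).
\end{equation}
Write $M=m(h)$. We may assume that $\psi(x_0)>12\theta M$ at some $x_0\in S_{\theta h}$, so that $M>0$. It suffices to bound $M$ by the last term in \eqref{eq:recursion}.

Put $s=h/(2M)$ and $\lambda=\lambda_k(H_h)$, and define
\[
P(x):=Q(x)+\theta\Bigl(q_{H_h}(x)-\frac{\kappa\lambda}{2}|x-x_0|^2\Bigr),\qquad\Phi:=u-s\psi-P.
\]
The polynomial $P$ is admissible by \eqref{eq:hat}. Take $h\geq C_0/\theta$. Then
\begin{equation}\label{eq:well}
\Phi(x_0)\leq2\theta h-6\theta h=-4\theta h,
\end{equation}
while (a) gives
\begin{equation}\label{eq:Phi}
\Phi\geq g-2\theta h-s\psi+\frac{\theta\kappa\lambda}{2}|x-x_0|^2\qquad\text{on }\overline{S_h}.
\end{equation}

Let $G:=\{x\in S_h:\Phi(x)<-3\theta h\}$, an open set containing $x_0$. Since $s\psi\leq h/2$ on $\overline{S_h}$, \eqref{eq:Phi} shows that $\Phi>0$ on $\partial S_h$. Hence $\Phi=-3\theta h$ on $\partial G$. It also shows that
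\[
\psi>2\theta M\quad\text{and}\quad\theta\kappa\lambda|x-x_0|^2\leq h\qquad\text{in }G.
\]
By (a), $q_{H_h}(x-x_0)<4h$ in $G$. Consequently,
\[
G\subset E:=x_0+\{q_{A_h}<Nh\},\qquad N:=4+(\theta\kappa)^{-1}.
\]

By \eqref{eq:hat} and Step~1, the pair $(A_h,Nh)$ satisfies \eqref{eq:A} with a fixed $\Lambda$. Let $\delta$ be given by Proposition~\ref{prop:small} for $\varepsilon=\theta/(2N)$. If $\mu(G)\leq\delta|E|$, we obtain a function $\phi$ with $\sigma_k[\phi]=\mu$ in $G$ and $-\theta h/2\leq\phi\leq0$. Proposition~\ref{prop:min}, applied to $\Phi-\phi$, then gives $\Phi(x_0)\geq-\frac72\theta h$, contrary to \eqref{eq:well}. Thus $\mu(G)>\delta|E|$.

The set $S_h\cap E$ is covered by a bounded number of sets $x+c_0E_h$ with $x\in S_h$. Using (d), we find
\[
2\theta M\delta|E|\leq\int_G\psi\,d\mu\leq C(1+z\cdot A_hz)|E|.
\]
This proves \eqref{eq:recursion}.

\smallskip
\noindent\textbf{Step 3. Iteration from infinity.}
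Let $z\in cE_h$. Apply \eqref{eq:recursion} at the heights $\theta^{-i}h$, $1\leq i\leq j$, and use (b):
\[
m(h)\leq(12\theta)^jm(\theta^{-j}h)+C\sum_{i=1}^j(12\theta)^{i-1}\bigl(1+\theta^{-i(1-\gamma)}z\cdot A_hz\bigr).
\]
The first term tends to zero as $j\to\infty$, by \eqref{eq:sublinear}. The sum is at most $C(1+z\cdot A_hz)$, because $12\theta^\gamma\leq\frac12$.
\end{proof}

\section{Solutions with bounded second differences}\label{sec:rigidity}

Following \cite{CL}, we identify $\sup\Delta_z^2u$ with a second derivative of the blow-down. The lemma below does the work that a weak Harnack inequality does there. For $R>0$, write $u_R(x):=R^{-2}u(Rx)$. If $u$ solves \eqref{eq:main}, then $\sigma_k[u_R]\rightharpoonup dx$ as $R\to\infty$.

\begin{Lemma}\label{lem:concentration}
Let $u$ and $\psi$ be as in Proposition~\ref{prop:min}, with $M:=\sup_{\R^n}\psi<\infty$. Suppose that $u_R\to q_A$ locally uniformly along a sequence $R\to\infty$, where $A\in\Gamma_k$ and $\sigma_k(A)=1$. Then, along this sequence,
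\[
R^{-n}\mu\bigl(B_R\cap\{\psi\leq M-\delta\}\bigr)\to0\qquad\text{for every }\delta>0.
\]
\end{Lemma}

\begin{proof}
Suppose that the quantity is at least $\theta>0$ along a subsequence. Let $G=B_R\cap\{\psi>M-\delta\}$. By Lemma~\ref{lem:dirichlet}, there is an admissible $w$ in $B_R$, equal to $u$ on $\partial B_R$, whose Hessian measure is the restriction of $\mu$ to $G$. Comparison and subharmonicity give $0\leq w-u\leq C_1R^2$.

Put $s=C_1R^2/\delta$. The inequality $u-s\psi-w\geq-sM$ holds on $\partial B_R$ and on $B_R\setminus G$. By Proposition~\ref{prop:min}, it holds in $G$ as well. Thus
\begin{equation}\label{eq:gap}
M-\psi\geq\frac{\delta}{C_1R^2}(w-u)\qquad\text{in }B_R.
\end{equation}
By Lemma~\ref{lem:osc} and \eqref{eq:large}, a subsequence of the functions $R^{-2}w(R\,\cdot)$ converges locally uniformly in $B_1$. Its limit satisfies
\[
\overline w\geq q_A,\qquad\sigma_k[\overline w]\leq dx,\qquad\sigma_k[\overline w](B_1)\leq|B_1|-\theta.
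\]
In particular, $\overline w\not\equiv q_A$.

Hopf's argument now shows that $\overline w>q_A$ in $B_1$. Otherwise, there is a closed ball $\overline{B_r(y)}\subset B_1$ on which $\overline w-q_A$ vanishes at exactly one point $x_1$, with $x_1\in\partial B_r(y)$. Let $\zeta=e^{-N|x-y|^2}-e^{-Nr^2}$. For large $N$, we have $T(A):D^2\zeta>0$ on the closure of a small ball $B'\Subset B_1$ centered at $x_1$. For small $t>0$, the function $q_A+t\zeta$ is admissible with $\sigma_k\geq1$ in $B'$, and it lies strictly below $\overline w$ on $\partial B'$. By (H3), it lies strictly below $\overline w$ at $x_1$, which is false.

Hence $\overline w(0)>0$. Letting $R\to\infty$ in \eqref{eq:gap} gives $M-\psi\geq\delta\overline w(0)/C_1$ at every point of $\R^n$. This contradicts the definition of $M$.
\end{proof}

\begin{Proposition}\label{prop:rigidity}
Let $u$ solve \eqref{eq:main}, and suppose that $\Delta_{e_i}^2u$ is bounded above for each coordinate vector $e_i$. Then $u$ is a periodic solution.
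\end{Proposition}

\begin{proof}
\textbf{Step 1. The blow-down.}
Let $\chi(x)=\prod_i(1-|x_i|)_+$. The function $u*\partial_{ii}\chi$ is an average of translates of $\Delta_{e_i}^2u$, so $(\Delta u)*\chi\leq C$. Since $\Delta u\geq0$, the function $a$ of Lemma~\ref{lem:mollify} is bounded. Thus
\begin{equation}\label{eq:C11}
|u-u*\eta|+|D^2(u*\eta)|\leq C.
\end{equation}
Along a sequence $R\to\infty$, the functions $u_R$ therefore converge locally uniformly to an admissible $\overline u$ with bounded Hessian, $\overline u(0)=0$, and $D\overline u(0)=0$. By (H1), $\sigma_k(D^2\overline u)=1$ almost everywhere.

It follows that $D^2\overline u$ takes values in a compact set $\mathcal K\subset\Gamma_k\cap\{\sigma_k=1\}$. The operator $F(M)=\frac1k\min_{N\in\mathcal K}T(N):M$ is concave and uniformly elliptic, and it equals one on $\mathcal K$. So $F(D^2\overline u)=1$ almost everywhere, and hence in the viscosity sense. The Evans--Krylov estimate \cite[Chapter~6]{CC} on large balls shows that $D^2\overline u$ is constant. Thus $\overline u=q_A$, with $A\in\Gamma_k$ and $\sigma_k(A)=1$.

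\smallskip
\noindent\textbf{Step 2. The supremum of the second differences.}
Fix $z\in\Z^n$ and $\zeta\in C_c^\infty(B_1)$ with integral one. By periodicity of $\mu$,
\[
R^{-n}\int\zeta(x/R)\,\Delta_z^2u\,d\mu=R^{-n}\int u\,\Delta_z^2[\zeta(\cdot/R)]\,d\mu.
\]
Along our sequence, the right-hand side tends to $\int q_A\,z\cdot D^2\zeta\,z\,dx=z\cdot Az$. The function $\Delta_z^2u$ is bounded by \eqref{eq:C11}, so Lemma~\ref{lem:concentration} shows that the left-hand side tends to $\sup\Delta_z^2u$. Consequently, $v:=u-q_A$ satisfies
\begin{equation}\label{eq:concave}
\Delta_z^2v\leq0\qquad\text{in }\R^n,\quad\forall\,z\in\Z^n.
\end{equation}

\smallskip
\noindent\textbf{Step 3. Approximation by a concave function.}
The function $\widetilde v=u*\eta-q_A$ also satisfies \eqref{eq:concave}. For fixed $x$, the function $y\mapsto\Delta_y^2\widetilde v(x)$ is nonpositive on $\Z^n$ and has a uniformly bounded Hessian. Interpolating on unit cubes, we get $\Delta_y^2\widetilde v(x)\leq C_1$ for all $x,y\in\R^n$.

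We argue as in the theorem of Hyers and Ulam \cite{HU}. On a segment, let $d$ be the maximum of the affine interpolant of $\widetilde v$ minus $\widetilde v$. At a maximum point, take the second difference that reaches the nearer endpoint. This gives $2d\leq d+C_1$, so $d\leq C_1$. By induction on the number of points and Carath\'eodory's theorem, the concave envelope of $\widetilde v$ is at most $\widetilde v+C$. Thus $v$ is within a bounded distance of a concave function.

\smallskip
\noindent\textbf{Step 4. Conclusion.}
Suppose that this concave function is not affine. It then has two distinct supergradients, and so
\[
v(x)\leq C+p\cdot x-c|e\cdot x|
\]
for some $p\in\R^n$ and some unit vector $e$. Choose $N>0$ with $T(A):(I-Ne\otimes e)<0$, and put
\[
P(x):=q_A(x)+C+p\cdot x+\frac{c}{NR}\bigl(|x|^2-R^2-N(e\cdot x)^2\bigr).
\]
Then $u\leq P$ on $\partial B_R$. For large $R$, we have $D^2P\in\Gamma_k$ and $\sigma_k(D^2P)\leq1$. Lemma~\ref{lem:corrector}(ii) gives $u(0)\leq C-cR/N$, which fails as $R\to\infty$.

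Hence $v-p\cdot x$ is bounded for some $p$. By \eqref{eq:concave}, its values along $x+\Z z$ form a bounded concave sequence, and such a sequence is constant. So $v-p\cdot x$ is periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
The necessity of \eqref{eq:W} was shown in Section~\ref{sec:prelim}, and Lemma~\ref{lem:corrector} gives existence. Let $u=q_A+v$ and $u_1=u_2=q_A+v'$ be solutions with $v,v'$ periodic. Lemma~\ref{lem:concentration} and periodicity show that $v'-v$ equals its maximum $\mu$-almost everywhere. Exchanging $v$ and $v'$, we see that it also equals its minimum $\mu$-almost everywhere. Since $\mu\not\equiv0$, it is constant.
\end{proof}

\section{Convex solutions}\label{sec:convex}

We verify the hypotheses of Proposition~\ref{prop:second} by comparison with quadratic polynomials. The tilted sections in Step~2 go back to Caffarelli \cite{Caf}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
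Let $g$ be convex with $u-g$ bounded.

\smallskip
\noindent\textbf{Step 1. Normalization of the sections.}
Subtract from $u$ and $g$ a linear function whose slope lies in the relative interior of the domain of the Legendre transform of $g$. Then $g$ depends only on the orthogonal projection onto a subspace $X$, and $g|_X$ has bounded sublevel sets. After translating the coordinates and subtracting a constant, we have $g\geq g(0)=0$.

Put $S_h=\{g<h\}$. Since $0\in S_h$, John's lemma in $X$ provides a matrix $H_h\geq0$ with kernel $X^\perp$ and a point $x_h$ such that
\begin{equation}\label{eq:john}
x_h+\{q_{H_h}<h/(4n^2)\}\subset S_h\subset\{q_{H_h}<h\}.
\end{equation}
The sets $S_h$ exhaust $\R^n$, so $|H_h|=o(h)$ as $h\to\infty$.

We claim that $\sigma_k(8n^2H_h)\geq1$ for large $h$. Otherwise, $A=8n^2H_h+\varepsilon I$ satisfies $\sigma_k(A)\leq1$ for small $\varepsilon>0$. The ellipsoid $x_h+\{q_A<2h\}$ is contained in $S_h$, so $u\leq q_A(x-x_h)-h+C$ on its boundary. Lemma~\ref{lem:corrector}(ii) gives $u(x_h)\leq-h+o(h)$, which contradicts $u\geq-C$.

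We may now define $A_h=\widehat{H_h}$ and $E_h=\{q_{A_h}<h\}$. Condition (a) is part of \eqref{eq:john}. For $h'\geq h$, the inclusion $S_h\subset S_{h'}$ and \eqref{eq:john} give $H_{h'}/h'\leq4n^2H_h/h$. By monotonicity of eigenvalues,
\begin{equation}\label{eq:monotone}
A_{h'}/h'\leq4n^2A_h/h,\qquad\text{that is,}\qquad E_h\subset2nE_{h'}.
\end{equation}

\smallskip
\noindent\textbf{Step 2. Separation of the sections.}
We show that, for large $h$,
\begin{equation}\label{eq:separation}
\sigma_k(H_h)\leq C,\qquad S_{h/2}+cE_h\subset S_h.
\end{equation}
Let $x_0\in S_{h/2}$ and $y\notin S_h$. Such a point $y$ exists because $H_h\neq0$. Choose an affine function $\ell$, positive on $S_h$, with $\ell(y)=0$ and $\ell(x_0)=1$. Put $\xi=D\ell$ and
\[
\Omega:=\{x\in S_h:g(x)<h-\tfrac h4\ell(x)\}.
\]
Then $x_0\in\Omega$, $0<\ell<4$ in $\Omega$, and $g\geq h-\frac h4\ell$ on $\partial\Omega$. For a small constant $c_1>0$, set
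\[
t:=\min\{1,c_1|\xi|^{-2}\},\qquad M:=\tfrac1{72}(H_h+th\,\xi\otimes\xi).
\]
In $\Omega$ we have $q_{H_h}(x-x_0)\leq4h$ and $|\xi\cdot(x-x_0)|\leq3$. Hence $q_M(x-x_0)\leq h/8$ there.

Suppose that $\sigma_k(M)>1$. For small $\varepsilon>0$, we then have $M-\varepsilon I\in\Gamma_k$ and $\sigma_k(M-\varepsilon I)\geq1$. The polynomial
\[
P(x):=\tfrac78h-\tfrac h4\ell(x)-\|u-g\|_{L^\infty}+q_{M-\varepsilon I}(x-x_0)
\]
lies below $u$ on $\partial\Omega$ and at all sufficiently distant points of $\Omega$. Apply Lemma~\ref{lem:corrector}(i) in the intersection of $\Omega$ with a large ball, and evaluate at $x_0$. We obtain
\[
h/8\leq C(1+|M|)\leq o(h)+Cc_1h.
\]
This is false if $c_1$ is small and $h$ is large. Hence $\sigma_k(M)\leq1$, and \eqref{eq:garding}, \eqref{eq:hat}, and Step~1 give
\[
\sigma_k(H_h)+th\,\xi\cdot A_h^{-1}\xi\leq C.
\]
In particular, $t|\xi|^2\leq C|A_h|/h<c_1$ for large $h$, so $t=1$. By the Cauchy--Schwarz inequality,
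\[
1=|\xi\cdot(y-x_0)|^2\leq2(\xi\cdot A_h^{-1}\xi)\,q_{A_h}(y-x_0)\leq Cq_{A_h}(y-x_0)/h.
\]
This proves \eqref{eq:separation}.

\smallskip
\noindent\textbf{Step 3. Conditions (b), (c), and (d).}
By \eqref{eq:monotone} and \eqref{eq:separation}, there is $c_2>0$ such that $S_{h'}+c_2E_h\subset S_{2h'}$ whenever $h'\geq h$. This gives (c). It also gives $jc_2E_h\subset S_{2^jh}$ for every integer $j\geq1$. In view of \eqref{eq:john},
\[
\frac{H_{2^jh}}{2^jh}\leq\frac1{(jc_2)^2}\frac{A_h}h,\qquad\text{and hence}\qquad\frac{A_{2^jh}}{2^jh}\leq\frac3{(jc_2)^2}\frac{A_h}h,
\]
where we used $\lambda_k(A_h)I\leq2A_h$. Fix $j\geq2$ with $3(jc_2)^{-2}\leq\frac12$. Iterating, and using \eqref{eq:monotone} for the intermediate heights, we obtain (b) with $\gamma=1/j$.

For (d), let $c_0\leq c_2/3$, $x\in S_h$, and $z\in\Z^n\cap c_0E_h$. Choose a cutoff $0\leq\zeta\leq1$, equal to one on $x+c_0E_h$ and supported in $x+2c_0E_h$, with $\pm D^2\zeta\leq CA_h/h$. Then $\Delta_z^2\zeta$ is supported in $x+3c_0E_h\subset S_{2h}$, where $|u|\leq Ch$. For large $h$ this ellipsoid contains a unit ball, so its $\mu$-measure is at most $C|E_h|$. Convexity of $g$ gives $\Delta_z^2u\geq-C$. By periodicity of $\mu$,
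\[
\int\zeta\,(\Delta_z^2u)_+\,d\mu\leq\int u\,\Delta_z^2\zeta\,d\mu+C\int\zeta\,d\mu\leq C(1+z\cdot A_hz)|E_h|.
\]
Thus Proposition~\ref{prop:second} applies with $Q=0$, and \eqref{eq:second} holds.

\smallskip
\noindent\textbf{Step 4. The matrices $A_h$ are bounded.}
Let $h$ be large and put $t=|A_h|$. We may assume that $t$ is large too. Suppose that $q_{A_h}(x)\leq t$, and let $z$ be a vertex of a unit lattice cube containing $x$. Then $z\cdot A_hz\leq Ct=o(h)$. So \eqref{eq:second} applies at the origin and gives
\[
g(z)\leq g(z)+g(-z)\leq\Delta_z^2u(0)+C<C_1t.
\]
By convexity, $g(x)<C_1t$. Thus $\{q_{A_h}\leq t\}\subset S_{C_1t}$, and \eqref{eq:john} yields $H_{C_1t}\leq C_1A_h$. Since $\lambda_1(A_h)\cdots\lambda_k(A_h)\leq2^k\sigma_k(H_h)\leq C$, we deduce that
\[
c\leq\sigma_k(H_{C_1t})\leq C|H_{C_1t}|\,\lambda_2(A_h)\cdots\lambda_k(A_h)\leq\frac{C|H_{C_1t}|}{t}\leq Ct^{-\gamma}.
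\]
The last inequality comes from (b). Hence $|A_h|\leq C$.

Letting $h\to\infty$ in \eqref{eq:second}, we see that each $\Delta_{e_i}^2u$ is bounded above in $\R^n$. Proposition~\ref{prop:rigidity} gives \eqref{eq:periodic}. Finally, $q_A$ is the limit of the convex functions $R^{-2}g(R\,\cdot)$, so $A\geq0$.
\end{proof}

\section{Solutions with a quadratic lower bound}\label{sec:lower}

The following lemma is due to Hu and Jiao \cite[Lemma~2.1]{HJ}, with a different exponent. We include a short proof. Principal curvatures are taken to be positive on spheres.

\begin{Lemma}\label{lem:distance}
Let $D$ be a bounded smooth open set whose principal curvatures lie in $\Gamma_{k-1}\subset\R^{n-1}$. Let $d=\operatorname{dist}(\cdot,\partial D)$ and $\beta=1/(2n)$. Then $-d^\beta$ is admissible in $D$, and
\[
\Delta(-d^\beta)\geq\beta(1-\beta)(\operatorname{diam}D)^{\beta-2}
\]
in the sense of distributions.
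\end{Lemma}

\begin{proof}
The function $-d^\beta$ is locally semiconvex, so the singular part of its Hessian is positive semidefinite. It is therefore enough to argue almost everywhere. Off the cut locus, which is a null set, the eigenvalues of the Hessian are
\[
\beta d^{\beta-2}(\tau_1,\ldots,\tau_{n-1},1-\beta),\qquad\tau_i=\frac{a_i}{1-a_i}>-1.
\]
Here $a_i<1$ is $d$ times the $i$-th principal curvature at the nearest boundary point, so $a\in\Gamma_{k-1}$. Since $\tau_i\geq a_i$, also $\tau\in\Gamma_{k-1}$. This gives the bound for the Laplacian. It remains to prove
\begin{equation}\label{eq:oka}
\sigma_k(\tau)+(1-\beta)\sigma_{k-1}(\tau)\geq0.
\end{equation}

Let $\Pi(t)=\prod_i(1+t\tau_i)$. For $0\leq t\leq1$, the quotient $\Pi^{(j)}(t)/(j!\,\Pi(t))$ is the $j$-th elementary symmetric function of the numbers $\tau_i/(1+t\tau_i)\geq a_i$. Hence $\Pi^{(j)}>0$ on $[0,1]$ for $j\leq k-1$. The polynomial $F=\Pi^{(k-2)}$ has only real roots. Since $F>0$ on $[0,1]$ and $F'(1)>0$, we can write
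\[
F(t)=F(0)\prod_{i=1}^N(1+t\theta_i),\qquad\theta_1\geq\cdots\geq\theta_N>-1,\qquad\sum_i\frac{\theta_i}{1+\theta_i}>0,
\]
with $1\leq N<n$. Put $s=\sum_i\theta_i$. The last inequality says that $s>\sum_i\theta_i^2/(1+\theta_i)$. Thus $s>0$ and $\sum_i\theta_i^2\leq(1+\theta_1)s$.

If $N\geq2$, let $\overline\theta$ be the mean of $\theta_2,\ldots,\theta_N$. Concavity of $\theta/(1+\theta)$ gives $(N-1)\overline\theta/(1+\overline\theta)>-1$, that is, $\overline\theta>-1/N$. Therefore $s-\theta_1\geq-1+1/n$, and this also holds for $N=1$. We obtain
\[
k\,\frac{\sigma_k(\tau)}{\sigma_{k-1}(\tau)}=\frac{F''(0)}{F'(0)}=s-\frac1s\sum_i\theta_i^2\geq s-1-\theta_1\geq-2(1-\beta).
\]
Since $k\geq2$, \eqref{eq:oka} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A periodic solution lies above $q_A+p\cdot x+\min v$, so the condition is necessary. Conversely, suppose that $u\geq Q_0$. Choose $b>0$ so small that $Q:=Q_0-b|x|^2$ is admissible, and put $g:=u-Q\geq b|x|^2$. The first two steps prove that
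\begin{equation}\label{eq:upper}
u(x)\leq C(1+|x|^2).
\end{equation}

\smallskip
\noindent\textbf{Step 1. The barrier.}
For large $R$, the open set $\Omega:=\{g<bR^2\}$ contains the origin and lies in $B_R$. Fix $C_1>0$ with $u+C_1|x|^2\geq|x|^2-C$, and put $\widehat u=u*\eta_\delta+C_1|x|^2$. This function is smooth, $D^2\widehat u\in\Gamma_k$, and $\widehat u\geq u+C_1|x|^2$ by subharmonicity. If $\delta$ is small, depending on $R$, then $\widehat u<C_2R^2$ on $\overline\Omega$.

Choose a regular value $L\in(C_2R^2,2C_2R^2)$ of $\widehat u$, and let $D=\{\widehat u<L\}$. Then $\overline\Omega\subset D\subset B_{CR}$. The restriction of a matrix in $\Gamma_k$ to a hyperplane lies in $\Gamma_{k-1}$, so Lemma~\ref{lem:distance} applies to $D$. For $K\geq1$, define
\[
V:=Q+\frac b2(R^2+|x|^2)-KR^{2-\beta}d^\beta\qquad\text{on }\overline\Omega.
\]
Then $V\leq u$ on $\partial\Omega$, and $V-q_{bI}$ is admissible. By \eqref{eq:garding}, Lemma~\ref{lem:distance}, and mollification, $\sigma_k[V]\geq cK\,dx$.

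\smallskip
\noindent\textbf{Step 2. Comparison of masses.}
Since $\mu$ may be singular, $V$ need not be a subsolution of \eqref{eq:main}. We show that nevertheless $V\leq u+o(R^2)$ in $\Omega$.

For $M\in\overline\Gamma_k$ and $s\geq1$,
\[
\sigma_k(M+sI)=\sum_{j=0}^k\binom{n-j}{k-j}s^{k-j}\sigma_j(M)\leq Cs^k+Cs^{k-1}\sigma_k(M+bI).
\]
Both $cK\,dx$ and $\sigma_k[u+q_{bI}]$ are at most $\sigma_k[u+V]$. By (H1), we can thus fix $K$ and $s$, large and independent of $R$, such that
\begin{equation}\label{eq:mixed}
\sigma_k[u+sq_I]\leq2^{-k-1}s^k\,\sigma_k[u+V]\qquad\text{in }\Omega.
\end{equation}

For $t>0$, put $U_t:=\{x\in\Omega:u<V-t\}\Subset\Omega$. Applying (H2) to $u$ and $\frac12(u+V-t)$ gives
\begin{equation}\label{eq:mass}
\sigma_k[u+V](U_t)\leq2^k\mu(U_t).
\end{equation}
Let $v_I$ be the corrector of Lemma~\ref{lem:corrector}, so that $\sigma_k[q_I+v_I]\geq\mu$, and put $\tau=1+s\|v_I\|_{L^\infty}$. For $t>\tau$, the set
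\[
U':=\{x\in\Omega:u+sq_I<V+s(q_I+v_I)-t\}
\]
satisfies $U_{t+\tau}\subset U'\subset U_{t-\tau}$. By (H2), \eqref{eq:mixed}, and \eqref{eq:mass},
\[
s^k\mu(U_{t+\tau})\leq\sigma_k[V+s(q_I+v_I)](U')\leq\sigma_k[u+sq_I](U')\leq\tfrac12s^k\mu(U_{t-\tau}).
\]
Iterating up to the level $t=R$, we get $\mu(U_R)\leq C2^{-cR}R^n=o(R^n)$.

Apply Proposition~\ref{prop:small} with $A=2I$, $h=R^2$, $E=B_R$, and $G=U_R$. It gives an admissible $\phi\leq0$ with $\sigma_k[\phi]=\mu$ in $U_R$ and $\|\phi\|_{L^\infty}=o(R^2)$. By comparison, $V-R+\phi\leq u$ in $U_R$. The same inequality holds in $\Omega\setminus U_R$ by the definition of $U_R$. At the origin, it yields
\[
\frac b2R^2-KR^{2-\beta}d(0)^\beta\leq o(R^2).
\]
Hence $d(0)\geq cR$. So $B_{cR}\subset D$, and $u\leq2C_2R^2$ in $B_{cR}$ for all large $R$. This proves \eqref{eq:upper}.

\smallskip
\noindent\textbf{Step 3. Bounded second differences.}
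We now have $b|x|^2\leq g\leq C(1+|x|^2)$ and $|u|\leq C(1+g)$. Take $H_h=2bI$ in Proposition~\ref{prop:second}. Conditions (a), (b), and (c) are immediate.

To check (d), note that testing $\Delta u$ against a cutoff gives $(\Delta u)(B_R)\leq CR^n$ for $R\geq1$. Let $a$ be as in Lemma~\ref{lem:mollify}, and let $|z|\leq R$ and $|t|\leq1$. By Fubini's theorem,
\[
\int_{B_R}\bigl(1+a(x+tz)\bigr)\,d\mu(x)\leq CR^n+C(\Delta u)(B_{2R+6})\leq CR^n.
\]
Lemma~\ref{lem:mollify} also gives
\[
|\Delta_z^2u(x)|\leq C\sum_{t=0,\pm1}\bigl(1+a(x+tz)\bigr)+C|z|^2\int_{-1}^1\bigl(1+a(x+tz)\bigr)\,dt.
\]
Therefore $\int_{B_R}|\Delta_z^2u|\,d\mu\leq C(1+|z|^2)R^n$, and the choice $R=C\sqrt h$ proves (d).

Since $A_h=4bI$ for all $h$, letting $h\to\infty$ in \eqref{eq:second} shows that each $\Delta_{e_i}^2u$ is bounded above in $\R^n$. By Proposition~\ref{prop:rigidity}, $u$ is a periodic solution.
\end{proof}

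\end{document}
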